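\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=magenta, urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\gp}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}

\keywords{Positive semiring, semidomain, Krull monoid, bi-Krull property, $\omega$-primality}

\begin{document}

\title{A short proof of the bi-Krull theorem for positive semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}


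\begin{abstract}
Bilakanti, Gotti, Kandasamy, and Polo recently proved that a subsemiring of the nonnegative reals with Krull additive and multiplicative monoids must be $\mathbb{N}_0$. We give a one-page proof based on the binomial theorem and the factorization of a sum of two cubes. It uses no algebraic number theory and does not distinguish algebraic from transcendental elements. The same proof applies to all additively reduced semidomains, and it requires of the multiplicative monoid only that its elements have finite $\omega$-primality.
\end{abstract}

\maketitle

\bigskip
\section{Introduction}
\label{sec:introduction}

A \emph{positive semiring} is a subset of $\rr_{\ge 0}$ that contains $0$ and $1$ and is closed under sums and products. Such a semiring $S$ carries two monoids, $(S,+)$ and $S^\bullet\coloneqq(S\setminus\{0\},\cdot)$. The Bi-UF Positive Conjecture of Baeth, Chapman, and Gotti~\cite[Conjecture~7.7]{BCG21} predicted that these monoids are both factorial only when $S=\nn_0$. It was proved by Graia~\cite[Theorem~4.3]{oG26}, and a second proof, due to Panse, is reported in~\cite[Section~1]{GGP26}. Gotti, Graia, and Panse~\cite{GGP26} then extended the result to length-factorial monoids. In another direction, Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26} called $S$ \emph{bi-Krull} when both monoids are Krull, and they established the following theorem.

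\begin{maintheorem}
    The only bi-Krull positive semiring is $\nn_0$.
\end{maintheorem}

The proof in~\cite{BGKP26}, which is the only one we know of, has four stages. Nontrivial units are excluded using the uniqueness of divisor theories and a quartic polynomial of Kainrath. Relations $1+py=pz$ with $p$ a nonunit are excluded using $\omega$-primality. Algebraic irrationals are then excluded using rational polyhedral cones, the trace form of a number field, and Dirichlet's unit theorem. Finally, transcendental elements are excluded by a second use of Kainrath's polynomial.

The purpose of this note is to give a shorter and elementary proof. In Section~\ref{sec:consecutive}, we show that if $S$ is bi-Krull, $y\in S$, and both $xy$ and $x(1+y)$ lie in $S$, then $x$ lies in $S$ (Proposition~\ref{prop:consecutive}). In Section~\ref{sec:main}, we deduce that
\[
    k^2-ks+s^2\in S \qquad\text{for all } s\in S \text{ and } k\in\nn.
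\]
It follows that multiplying an element by $s$ cannot enlarge the support of its additive divisor vector. On an element of smallest support, multiplication by $s$ must then act as a rational scalar, and the theorem follows.

The argument proves somewhat more (Theorem~\ref{thm:general}). First, it does not use the order of $\rr$. It therefore gives the classification of bi-Krull semidomains in~\cite[Corollary~5.4]{BGKP26} without the embedding into $\rr$ used there. Second, it was noted in~\cite[Section~5]{BGKP26} that the Krull property of $S^\bullet$ can be relaxed to root-closedness together with finite $\omega$-primality, and our proof shows that root-closedness can be dropped. We discuss this in Section~\ref{sec:hypotheses}.

Several of our ingredients come from earlier work. The binomial expansion in Proposition~\ref{prop:consecutive} descends from~\cite[Lemma~3.2]{oG26} and~\cite[Proposition~3.1]{BGKP26}, and the latter is essentially the case of our proposition in which $1/x\in S$. The closest precedent is~\cite[Lemmas~3.3--3.5 and~3.7]{GGP26}, where $S^\bullet$ is factorial and $(S,+)$ is length-factorial. There, too, one takes a power as large as an integer parameter and passes to a leading coefficient. This is combined with Euclid's lemma to show that $p^2-p+1\in S$ for certain atoms $p$. Both~\cite{oG26} and~\cite{GGP26} use the identity $(1+t)(1+t^2+t^4)=(1+t^3)(1+t+t^2)$ of Hashimoto and Nakayama~\cite{HN50}, which also lies behind our choice of $x$ and $y$. The idea of comparing supports by letting one variable of a binary form tend to infinity is taken from~\cite[Lemma~5.2]{BGKP26}, and elements of minimal support are a standard tool for Krull monoids (see, for instance,~\cite{FFNSW24}). What we add is a substitute for Euclid's lemma that needs neither primes nor greatest common divisors, and the observation that the quadratics $k^2-ks+s^2$ dispose of every element $s$ at once. Our proof of the Main Theorem does not rely on any of the results just cited.

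\bigskip
\section{Background}
\label{sec:background}

We write $\nn=\{1,2,\dots\}$ and $\nn_0=\nn\cup\{0\}$. Given a set $P$, the finitely supported vectors indexed by $P$ with entries in $\nn_0$ and in $\zz$ form the monoid $\nn_0^{(P)}$ and the group $\zz^{(P)}$. Vectors are compared coordinatewise.

\subsection{Krull monoids and \texorpdfstring{$\omega$}{omega}-primality}

All monoids are assumed commutative and cancellative. A monoid $M$ is \emph{Krull} if there is a homomorphism $\partial\colon M\to\nn_0^{(P)}$ such that $a$ divides $b$ in $M$ whenever $\partial(a)\le\partial(b)$. Such a map is called a \emph{divisor homomorphism} (see~\cite[Chapter~2]{GHK06} for equivalent definitions). It extends to a homomorphism from the Grothendieck group $\gp(M)$ to $\zz^{(P)}$, and its defining property says that
\begin{equation}\label{eq:saturation}
    M=\{x\in\gp(M):\partial(x)\ge 0\}.
\end{equation}
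We write $\partial_\rho(x)$ for the coordinate of $\partial(x)$ at $\rho\in P$.

The \emph{$\omega$-primality} $\omega(p)$ of an element $p$ of a monoid $M$ is the smallest $N\in\nn_0\cup\{\infty\}$ such that, whenever $p$ divides a finite product of elements of $M$, it divides a subproduct with at most $N$ factors. The next lemma is well known.

\begin{lemma}\label{lem:omega}
    If $M$ is a Krull monoid, then $\omega(p)<\infty$ for all $p\in M$.
\end{lemma}

\begin{proof}
    Suppose that $p$ divides $b_1\cdots b_n$. For each $\rho\in P$, the nonnegative integers $\partial_\rho(b_i)$ have sum at least $\partial_\rho(p)$, so there is a set of at most $\partial_\rho(p)$ indices $i$ over which the sum is already that large. If $I$ is the union of these sets, then $\partial(p)\le\partial(\prod_{i\in I}b_i)$, and so $p$ divides $\prod_{i\in I}b_i$. Hence $\omega(p)\le\sum_{\rho\in P}\partial_\rho(p)<\infty$.
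\end{proof}

\subsection{Semidomains and additive coordinates}

A \emph{semidomain} is a subsemiring $S$ of an integral domain, containing $0$ and $1$. We set $S^\bullet\coloneqq S\setminus\{0\}$ as before, and $\omega$ always refers to this multiplicative monoid. The Grothendieck group of $(S,+)$ is the integral domain $S-S$. We call $S$ \emph{additively reduced} if $S\cap(-S)=\{0\}$, as is the case for every positive semiring. Then $m+y\ne 0$ for all $m\in\nn$ and $y\in S$. In particular, the characteristic is zero, and we regard $\qq$ as a subfield of the fraction field of $S-S$.

Suppose that $S$ is additively reduced and $(S,+)$ is Krull. In this situation, $\partial\colon S-S\to\zz^{(P)}$ will denote the extension of a fixed divisor homomorphism of $(S,+)$. By~\eqref{eq:saturation}, an element $x$ of $S-S$ lies in $S$ exactly when $\partial(x)\ge 0$. Thus $\partial(x)=0$ forces $x\in S\cap(-S)=\{0\}$. We write $\supp(x)$ for the finite set $\{\rho\in P:\partial_\rho(x)\ne 0\}$, which is nonempty when $x\ne 0$.

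\bigskip
\section{Consecutive multipliers}
\label{sec:consecutive}

In a ring, $x$ can be recovered from $xy$ and $x(1+y)$ by subtraction. We show that this particular subtraction can be carried out inside a bi-Krull positive semiring. This is the only step in which the hypothesis on $S^\bullet$ is used.

\begin{prop}\label{prop:consecutive}
    Let $S$ be an additively reduced semidomain such that $(S,+)$ is Krull, and let $y\in S$ satisfy $\omega(1+y)<\infty$. If $x\in S-S$ and both $xy$ and $x(1+y)$ belong to $S$, then $x\in S$.
\end{prop}

\begin{proof}
    We may assume that $x\ne 0$. Set $p\coloneqq 1+y$ and $N\coloneqq\omega(p)$, and note that $px\in S^\bullet$. For each $m\in\nn$, the first two terms in the binomial expansion of $(m+y)^m$ add up to $m^m(1+y)$, and so
    \[
        x(m+y)^m=m^m\,x(1+y)+xy\sum_{i=2}^{m}\binom{m}{i}m^{m-i}y^{i-1}\in S.
    \]
    Therefore $p$ divides the product $(px)(m+y)\cdots(m+y)$ of $m+1$ factors in $S^\bullet$. It then divides a subproduct with at most $N$ factors, and every such subproduct divides $(px)(m+y)^N$. Hence $x(m+y)^N\in S$ for every $m\in\nn$, where $N$ does not depend on $m$. For each $\rho\in P$, this gives
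    \[
        0\le\partial_\rho\big(x(m+y)^N\big)=\sum_{i=0}^{N}\binom{N}{i}\partial_\rho(xy^i)\,m^{N-i}.
    \]
    The right side is a polynomial in $m$ that is nonnegative on $\nn$, so its coefficient of $m^N$ is nonnegative. This coefficient is $\partial_\rho(x)$. Thus $\partial(x)\ge 0$, that is, $x\in S$.
\end{proof}

\bigskip
\section{The bi-Krull theorem}
\label{sec:main}

We now prove the Main Theorem in the stronger form announced in Section~\ref{sec:introduction}.

\begin{theorem}\label{thm:general}
    Let $S$ be an additively reduced semidomain such that $(S,+)$ is Krull and $\omega(p)<\infty$ for every $p\in S^\bullet$. Then $S=\nn_0$.
\end{theorem}

\begin{proof}
    Choose $a\in S^\bullet$ with $|\supp(a)|$ as small as possible, and let $s\in S$. Given $k\in\nn$, set $x\coloneqq k^2-ks+s^2$ and $y\coloneqq s(k+s)$. Then both
    \[
        xy=k^3s+s^4 \qquad\text{and}\qquad x(1+y)=k^2+(k^3-k)s+s^2+s^4
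    \]
    belong to $S$. By Proposition~\ref{prop:consecutive}, we have $x\in S$. Hence $\partial(ax)\ge 0$, which means that
    \[
        k\,\partial(as)\le k^2\,\partial(a)+\partial(as^2)\qquad\text{for every }k\in\nn.
    \]
    At a coordinate $\rho\notin\supp(a)$, this reads $k\,\partial_\rho(as)\le\partial_\rho(as^2)$ for every $k$, and so $\partial_\rho(as)=0$. Thus $\supp(as)\subseteq\supp(a)$.

    Now write
    \[
        \min_{\rho\in\supp(a)}\frac{\partial_\rho(as)}{\partial_\rho(a)}=\frac{c}{d}
    \]
    with $c\in\nn_0$ and $d\in\nn$ coprime, and set $b\coloneqq a(ds-c)$. The vector $\partial(b)=d\,\partial(as)-c\,\partial(a)$ is nonnegative on $\supp(a)$ and vanishes outside $\supp(a)$. It also vanishes at a coordinate where the minimum is attained. Hence $b\in S$ and $\supp(b)\subsetneq\supp(a)$. The choice of $a$ forces $b=0$, and so $s=c/d$.

    Finally, $d^n\partial(s^n)=c^n\partial(1)$ for every $n\in\nn$. Every power of $d$ therefore divides all the coordinates of the nonzero vector $\partial(1)$. Hence $d=1$ and $s\in\nn_0$. This proves that $S\subseteq\nn_0$, and the reverse inclusion is clear.
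\end{proof}

\begin{proof}[Proof of the Main Theorem]
    By Lemma~\ref{lem:omega}, every bi-Krull positive semiring satisfies the hypotheses of Theorem~\ref{thm:general} and so equals $\nn_0$. Conversely, both monoids of $\nn_0$ are free and hence Krull.
\end{proof}

We also recover~\cite[Corollary~5.4]{BGKP26}. The case in which $S$ is not additively reduced is handled as in that paper, using the fact that an integral domain is a Krull domain if and only if its monoid of nonzero elements is Krull~\cite{Krause89}.

\begin{corollary}\label{cor:semidomains}
    Both monoids of a semidomain $S$ are Krull if and only if $S$ is isomorphic to $\nn_0$ or is a Krull domain.
\end{corollary}

\begin{proof}
    Assume that both monoids are Krull. If $S$ is additively reduced, then Lemma~\ref{lem:omega} and Theorem~\ref{thm:general} apply. Otherwise $u,-u\in S^\bullet$ for some $u$, so $-1\in\gp(S^\bullet)$. As $(-1)^2=1$, a divisor homomorphism of $S^\bullet$ sends $-1$ to the zero vector, and so $-1\in S^\bullet$ by~\eqref{eq:saturation}. Then $S$ is a ring, and hence a Krull domain. The converse holds because $\nn_0$ is bi-Krull and the additive monoid of a ring, being a group, is Krull.
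\end{proof}

\bigskip
\section{The scope of the hypotheses}
\label{sec:hypotheses}

A monoid is \emph{$v$-noetherian} if its divisorial ideals satisfy the ascending chain condition. In such a monoid, $\omega(p)<\infty$ for all $p$~\cite[Theorem~4.2]{GH08}. Theorem~\ref{thm:general} therefore has the following consequence, which appears in~\cite[Section~5]{BGKP26} under the additional assumption that $S^\bullet$ is root-closed.

\begin{corollary}\label{cor:mori}
    The only positive semiring with Krull additive monoid and $v$-noetherian multiplicative monoid is $\nn_0$.
\end{corollary}

The next example shows the same obstruction at work for an algebraic and for a transcendental generator.

\begin{example}
    Let $S=\nn_0[t]$, where $t$ is either $\sqrt{2}$ or a positive transcendental number. The monoid $(S,+)$ is free, on $\{1,t\}$ in the first case and on $\{t^n:n\in\nn_0\}$ in the second. In both cases, $x\coloneqq 1-t+t^2$ has coordinate $-1$ at $t$, so $x\notin S$. For $y\coloneqq t+t^2$, however, $xy=t+t^4$ and $x(1+y)=1+t^2+t^4$ belong to $S$. Proposition~\ref{prop:consecutive} then yields $\omega(1+t+t^2)=\infty$.
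\end{example}

As for the additive hypothesis, \cite[Proposition~6.2]{BGKP26} shows that it cannot be relaxed to the transfer Krull property. Whether the multiplicative hypothesis can be relaxed in that way is~\cite[Question~6.6]{BGKP26}. Our argument depends on finite $\omega$-primality and leaves that question open.

\bigskip

\end{document}
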